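\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[A maximum principle for chords]{$C^{1,\al}$ regularity for parabolic Monge-Amp\`ere equations by a maximum principle for chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $C^{1,\al}$ estimates of Daskalopoulos and Savin for viscosity solutions of
$$u_t=b(x,t)\,(\det D^2u)^p,$$
where $p>0$ and $b$ is measurable and lies between two positive constants. The estimates for $p<\frac1{n-2}$, for the critical power, for $C^{1,\beta}$ initial data, and at points which have left the initial data all come from one maximum principle. It compares the solution with the chords of a dilated copy of itself, and it gives an explicit H\"older exponent.
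\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the continuity of the gradient for viscosity solutions of
\begin{equation}\label{eq-main}
u_t=b(x,t)\,(\det D^2u)^p,\qquad 0<\la\le b(x,t)\le\La,
\end{equation}
which are convex in $x\in\om\subset\R^n$ and nondecreasing in $t$. Here $p>0$, and no continuity is required of $b$.

The model for \eqref{eq-main} is a convex graph moving with normal speed equal to the $p$-th power of its Gauss curvature. For $p\le1/n$ such a flow is smoothing (Andrews \cite{An1}). For larger powers a flat side can survive for a positive time, as Hamilton \cite{H} observed for $p=1$, and only limited regularity can be expected. We refer to \cite{An2} for the $C^{1,1}$ estimate when $n=2$, $p=1$, to \cite{HWZ} for recent work on flat sides, and to \cite{HL} for $C^{1,\al}$ estimates when $p=1/n$.

If $\la\le\det D^2f\le\La$, then $f(x)+t$ solves an equation of the type \eqref{eq-main}. The problem therefore contains the elliptic $C^{1,\al}$ estimate of Caffarelli \cite{C1,C2}. As in that case, one has to work inside a section which stays away from $\partial\om$.

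The general result is due to Daskalopoulos and Savin \cite{DS}. Inside such a section the solution is $C^{1,\al}$ at every time after the initial one if $p<\frac1{n-2}$ (Theorem \ref{thm-sub} below), and its gradient has a logarithmic modulus of continuity if $p=\frac1{n-2}$ (Theorem \ref{thm-crit}). For larger $p$ they showed that an edge can persist. For all $p>0$, however, $C^{1,\beta}$ regularity of the initial data in one direction gives $C^{1,\al}$ regularity in that direction (Theorem \ref{thm-dir}), and the solution is $C^{1,\al}$ wherever it has moved (Theorem \ref{thm-moved}).

Our purpose is to give a simpler proof of these four theorems and of their pointwise form, Theorem \ref{thm-point}. All the H\"older exponents will be expressed through
\begin{equation}\label{eq-al0}
\al_0:=40^{-n-1}\Big(\frac{\la}{2\La}\Big)^{1/p}.
\end{equation}
For example, the statement on flat sides and edges \cite[Theorem 1.1]{DS} takes the following form.

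\begin{thm}\label{thm-flat}
Suppose that $u$ solves \eqref{eq-main} in $\om\times[0,T]$, and that $u(\cdot,0)$ is nonnegative in $\om$ and at least $1$ on $\partial\om$. Let $u(x_0,t_0)<1$.

a) If $u(\cdot,0)$ vanishes near $x_0$, then $u(\cdot,t_0)$ is $C^{1,\al_0}$ at $x_0$.

b) If $u(x,0)\ge|x_n|$, $x_0=(x_0',0)$ and $u((x',0),0)=0$ for $x'$ near $x_0'$, then $u(\cdot,t_0)$ is $C^{1,\al_0}$ at $x_0$ in the variables $x'$.
\end{thm}

To describe the proof, let time run over $[-T,0]$, let $u(0,0)=0$, and for a unit vector $e$ consider
$$\Theta(s,t)=\frac{u(se,t)+u(-se,t)}{s}.$$
We show that a bound $\Theta\le\eps+Ls^\al$ at $t=-T$ implies a bound of the same form at $t=0$ (Theorem \ref{thm-key}). At $t=0$, and with $\eps=0$, this is $C^{1,\al}$ regularity. At $t=-T$ it asks much less, because heights are measured from $u(0,0)$ and not from $u(0,-T)$. It clearly holds if the initial data is $C^{1,\al}$ at the origin, or if $u(0,-T)<0$. When $p\le\frac1{n-2}$, one explicit barrier provides the bound that we need.

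To propagate the bound we look for a chord of $2u(x/2,t)$, parallel to $e$, which rises highest above the graph of $u$ after a penalty of order $r^{1+\al}$ for its length $r$. At the ends of this chord the second derivative in the direction $e$ is at most $C\al$ times that of $u$ at the intermediate point. The other directions contribute a bounded factor to the ratio of the determinants. For small $\al$ the ends therefore rise more slowly than the intermediate point, whatever $b$ is.

The proof in \cite{DS}, the only earlier one we know, estimates speeds by volumes of balanced sections. It follows an angle backward in time through an iteration with three indices, and makes the exponent universal by a second induction in which the base point moves. We need none of these steps, nor John's lemma, centered sections or strict convexity. We do keep two ideas of \cite[Section 6]{DS}: angles at earlier times should be measured from $u(0,0)$, and the vertex of an almost exact angle moves faster than its sides. The theorems of \cite[Sections 5, 6]{DS} on the extremal points of contact sets are neither used nor reproved here.

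Maximum principles for the gap between a graph and its chords go back to Korevaar \cite{Kor}, and the use of a concave penalty to prove regularity of viscosity solutions to Ishii and Lions \cite{IL}. Second differences of solutions of Monge-Amp\`ere equations were maximized by Caffarelli \cite{C3} and Kolesnikov \cite{Kol}, and cutting off by the solution itself is Pogorelov's device \cite{P}. The closest method is the three-point maximum principle of Hung, Liu and Trudinger \cite{HLT}, which gives second derivative bounds for classical solutions of the elliptic $\sigma_2$ and Monge-Amp\`ere equations with Dini data. They too slide the middle point along the chord, compare second derivatives at the three points, and localize on sublevel sets. What we add for the present problem is the small exponent, which absorbs the oscillation of $b$, and the dilation, which reduces the initial condition to a condition on a single line.

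Section 2 fixes the notation and recalls the tools from viscosity theory. The barrier is in Section 3 and the maximum principle in Section 4. The regularity theorems are deduced in Sections 5 and 6.

\section{Preliminaries}

The domain $\om$ is bounded and convex, $x=(x',x_n)$, $u_0:=u(\cdot,0)$, and $e$ always denotes a unit vector. For a symmetric matrix $A$ we put $A[\xi]:=A\xi\cdot\xi$. Constants $C$ depend only on $n,p,\la,\La$, and any further dependence is displayed, as in $C(R)$.

A function $f$ is \emph{$C^{1,\al}$ at $x_0$ along a subspace $V$} if $|f(x)-l(x)|=O(|x-x_0|^{1+\al})$ as $x\to x_0$ in $x_0+V$, for some affine $l$. We omit $V$ when $V=\R^n$.

Sub- and supersolutions are continuous in $\overline\om\times[-T,0]$, convex in $x$ and nondecreasing in $t$. We call $u$ a \emph{subsolution} if, for smooth $\vphi$,
$$\vphi_t\le\La(\det D^2\vphi)^p$$
at each local maximum of $u-\vphi$ in $\om\times(-T,0)$. We call it a \emph{supersolution} if
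$$\vphi_t\ge\la(\det D^2\vphi)^p$$
at each local minimum of $u-\vphi$ in $\om\times(-T,0)$ where $D^2\vphi>0$. As in \cite{DS}, a \emph{solution} of \eqref{eq-main} is a function with both properties. Both are preserved by rotations and translations, by adding an affine function of $x$, and by the scaling
\begin{equation}\label{eq-scale}
u\mapsto \frac1m\,u(\rho x,\ \rho^{2np}m^{1-np}\,t),\qquad \rho,m>0.
\end{equation}

\begin{defn}
A function $u$ on $\overline\om\times[-T,0]$ is $R$-normalized if $\overline B_1\subset\om\subset B_R$ and
$$u(0,0)=0,\qquad u_0\le1\ \mbox{ in }\overline B_1,\qquad u\ge1\ \mbox{ on }\partial\om\times[-T,0].$$
\end{defn}

Given $u$ and $e$, we write
$$\Theta(s,t):=\frac{u(se,t)+u(-se,t)}{s},\qquad 0<s\le1.$$
Suppose that $u$ is normalized, or lies below a normalized function. Then $a:=-u(0,t)\ge0$, and by convexity
\begin{equation}\label{eq-cone}
u(x,t)\le-a+(1+a)|x|\le|x|\quad\mbox{in }\overline B_1,\qquad\mbox{so that}\quad\Theta\le2.
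\end{equation}
In particular $\Theta(s,t)\le0$ for $s\le a/(1+a)$. It follows that
\begin{equation}\label{eq-moved}
\Theta(s,t)\le2\Big(1+\frac1a\Big)s\qquad\mbox{for all }s\in(0,1],\mbox{ if }a>0.
\end{equation}

Bounds on $\Theta(\cdot,0)$ are turned into regularity by the following standard fact.

\begin{lem}\label{lem-convex}
Let $f$ be convex near $\overline B_1$, with $f(0)=0$ and with a subgradient $q$ at $0$. Let $\omega$ be nondecreasing. If $f(se)+f(-se)\le s\,\omega(s)$ for $0<s\le1$, then
$$0\le f(se)-s\,q\cdot e\le|s|\,\omega(|s|)\qquad\mbox{for }0<|s|\le1.$$
If this holds for all $e$, then $|q_1-q|\le2\omega(2|x|)$ for every subgradient $q_1$ at a point $x$ with $0<|x|\le1/2$.
\end{lem}

\begin{proof}
The function $g=f-q\cdot x$ is nonnegative, so $g(se)\le g(se)+g(-se)=f(se)+f(-se)$. For the second claim, note that
$|x|\,(q_1-q)\cdot e\le g(x+|x|e)\le2|x|\,\omega(2|x|)$ for every $e$.
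\end{proof}

We quote two classical results, see \cite[Theorem A.2 and Lemma A.3]{CIL}.

\smallskip
{\bf Alexandrov's theorem.} {\it A locally semiconvex function is twice differentiable, in the sense of Taylor expansions, almost everywhere.}

\smallskip
{\bf Jensen's lemma.} {\it Let $Z$ be locally semiconvex near the closure of a bounded open set $\mathcal O$, with $\max_{\overline{\mathcal O}}Z>\max_{\partial\mathcal O}Z$. For each $\gamma>0$, the points of $\mathcal O$ where $Z(X)-\xi\cdot X$ has a local maximum for some $|\xi|<\gamma$ form a set of positive measure.}

\smallskip
In \cite{CIL} the lemma is stated near a strict maximum. To reduce to that case, subtract $\xi_0\cdot X$, where $\xi_0$ is a small point of differentiability of the convex function $\xi\mapsto\max_{\overline{\mathcal O}}(Z-\xi\cdot X)$. The maximum point is then unique and interior.

These results will be applied to the usual regularizations of a subsolution $u$ and a supersolution $v$,
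$$u^\delta(X)=\max_Y\Big\{u(Y)-\frac{|X-Y|^2}{\delta}\Big\},\qquad v_\delta(X)=\min_Y\Big\{v(Y)+\frac{|X-Y|^2}{\delta}\Big\},$$
where $X=(x,t)$ and $Y$ ranges over $\overline\om\times[-T,0]$. The functions $u^\delta$ and $-v_\delta$ are semiconvex, and they converge uniformly to $u$ and $-v$ as $\delta\to0$.

Fix a compact subset of $\om\times(-T,0)$. For $X$ in this set and $\delta$ small, the extremal $Y$ is an interior point. Hence a test function for $u^\delta$ or $v_\delta$ at $X$ becomes, after a translation, a test function for $u$ or $v$ at $Y$. At the points of twice differentiability in the compact set we thus have
\begin{equation}\label{eq-reg}
\begin{gathered}
D^2u^\delta\ge0,\qquad \partial_tu^\delta\le\La(\det D^2u^\delta)^p,\\
\partial_tv_\delta\ge\la(\det D^2v_\delta)^p\quad\mbox{if }D^2v_\delta\ge0.
\end{gathered}
\end{equation}
The first inequality comes from the convexity of $u$. When $D^2v_\delta$ is singular, the last one comes from the monotonicity of $v$ in $t$.

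\section{Separation from angles}

In this section $(n-2)p\le1$. We set
$$\beta_p:=\frac{1-(n-2)p}{2p},\qquad
\omega_p(s):=\begin{cases}s^{\min\{1,\beta_p\}}&\mbox{if }\beta_p>0,\\ (1+|\log s|)^{-1/2}&\mbox{if }\beta_p=0.\end{cases}$$
For these powers the edge of an angle moves at once \cite[Proposition 4.7]{DS}. We need this fact in the following quantitative form.

\begin{prop}\label{prop-sep}
If $u$ is an $R$-normalized supersolution, then for every $e$
$$\Theta(s,-T)\le C(R)\big(1+T^{-\frac1{2p}}\big)\,\omega_p(s),\qquad0<s\le1.$$
\end{prop}

The proof uses a barrier which travels along the edge.

\begin{lem}\label{lem-barrier}
Let $u$ be an $R$-normalized supersolution with
\begin{equation}\label{eq-angle}
u(x,-T)\ge-h+q\cdot x+\kappa|x_n|\quad\mbox{in }\om,
\end{equation}
where $h>0$, $|q|\le8$ and $0<\kappa\le8$. Put $C_1=2+32R$. Then for every $N\ge2$,
$$\kappa\le56\,\bar h+C(R)\,T^{-\frac1{2p}}N^{\beta_p-\frac12}\,\bar h^{\beta_p},\qquad\mbox{where }\ \bar h:=h\exp(C_1N).$$
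\end{lem}

\begin{proof}
We may assume $\kappa\ge56\bar h$. Define
$$\zeta=1+\frac{|x'|^2}{R^2}-4q'\cdot x'+\frac{C_1t}{T},\qquad\psi=h\exp(N\zeta).$$
Since $\zeta\le C_1(1+t/T)$, we have $\psi\le\bar h$, and $\zeta\le0$ at $t=-T$. On the set $E=\{\kappa|x_n|\le2\psi\}\subset\overline\om\times[-T,0]$ consider
$$\vphi:=q\cdot x-3h+\psi+\frac{\kappa^2x_n^2}{8\psi}\ \le\ q\cdot x-3h+\frac32\psi.$$

The lower bound \eqref{eq-angle} persists for $t\ge-T$. It gives $\vphi<u$ at the points of $E$ where $\kappa|x_n|=2\psi$. It also gives $\vphi<u$ where $\zeta\le0$, since $\psi\le h$ there, and this includes $t=-T$. At the points of $E$ with $x\in\partial\om$ and $\zeta>0$ we have $q'\cdot x'\le1/2$, hence
$$\vphi\le\frac12+8|x_n|+\frac32\psi\le\frac12+\frac{28\bar h}{\kappa}\le1\le u.$$
On the other hand $\vphi(0,0)=h(\exp N-3)>0=u(0,0)$. So for small $\eta>0$ the function $\vphi+\eta/t-u$ has a positive maximum over $E\cap\{t<0\}$, attained at an interior point.

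In $E$ the number $\nu:=1-\kappa^2x_n^2/(8\psi^2)$ lies in $[1/2,1]$, and
$$\vphi_t=\nu\psi_t,\qquad D^2\vphi[\xi]=\nu\,D_{x'}^2\psi[\xi']+\frac{\kappa^2}{4\psi}\Big(\xi_n-\frac{x_n}{\psi}\nabla_{x'}\psi\cdot\xi'\Big)^2.$$
Also $D^2_{x'}\psi\ge2NR^{-2}\psi\,I$. Thus $D^2\vphi>0$, and at the maximum point
$$\la\Big(\frac{\kappa^2}{4\psi}\Big(\frac{N\psi}{R^2}\Big)^{n-1}\Big)^p\le\la(\det D^2\vphi)^p\le\vphi_t\le\frac{C_1N\psi}{T}.$$
Solving for $\kappa$ gives $\kappa\le C(R)T^{-\frac1{2p}}N^{\beta_p-\frac12}\psi^{\beta_p}$, and $\psi\le\bar h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sep}]
Since $\Theta\le2$, we may assume that $s\le1/2$ is small depending on $R$, and that $\Theta(s,-T)>0$. Let $g=u(\cdot,-T)$. By \eqref{eq-cone},
$$g(0)\ge-1,\qquad g(\pm se)>-g(\mp se)\ge-s.$$
The first inequality and convexity give $-3\le g\le1$ in $\overline B_1$. Hence subgradients $q_\pm$ of $g$ at $\pm se$ satisfy $|q_\pm|\le8$, and the second inequality gives
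$$g(x)\ge-9s+\max\{q_+\cdot x,\ q_-\cdot x\}.$$
After a rotation this is \eqref{eq-angle} with $h=9s$, $q=(q_++q_-)/2$ and $2\kappa=|q_+-q_-|$. Because $g(0)\le0$, we have $\pm q_\pm\cdot e\ge g(\pm se)/s$, so $2\kappa\ge\Theta(s,-T)$.

If $\beta_p>0$, we apply Lemma \ref{lem-barrier} with $N=2$. If $\beta_p=0$, we apply it with $N=|\log h|/(2C_1)$, for which $\bar h=\sqrt h$.
\end{proof}

\section{The geometry of chords}

Now $p>0$ is arbitrary. The aim of this section is the following estimate, whose constants do not depend on $T$. Recall that $\al_0$ is given by \eqref{eq-al0}.

\begin{thm}\label{thm-key}
Let $u$ be an $R$-normalized solution. Fix $e$, and let $0<\al\le\al_0$, $\eps\ge0$, $L\ge1$. If
\begin{equation}\label{eq-hyp}
\Theta(s,-T)\le\eps+Ls^\al\qquad\mbox{for }0<s\le1,
\end{equation}
then
$$\Theta(s,0)\le5\eps+640\,RL\,s^\al\qquad\mbox{for }0<s\le1.$$
\end{thm}

We prove it in a form which involves two functions. This costs nothing and will be convenient in Section 5.

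\begin{prop}\label{prop-key}
Let $v$ be an $R$-normalized supersolution with $v\ge1-M$, and let $u\le v$ be a subsolution. Suppose that $u$ satisfies \eqref{eq-hyp}, with $\al,\eps,L$ as above. Then $u$ satisfies
$$\Theta(s,0)\le5\eps+40\,ML\,s^\al\qquad\mbox{for }0<s\le1.$$
\end{prop}

\begin{proof}
Note that $M\ge1$. The function $\bar u(x,t):=2u(x/2,t)$ is a subsolution in $2\om$, with $\La$ replaced by $2^{1+np}\La$. By convexity and \eqref{eq-cone},
\begin{equation}\label{eq-dil}
\bar u(z+se,t)-v(z,t)\le u(se,t)\le|s|\qquad\mbox{for }z\in\om,\ |s|\le1.
\end{equation}

Write $w:=1-v(z,t)$. Let $\mathcal P$ be the set of all $(z,r,\theta,t)$ with
$$z\in\om,\quad-T\le t\le0,\quad w>0,\quad0<r\le1,\quad0\le\theta\le1.$$
Such a point describes a segment of length $r$ through $z$, with ends
$$x=z-\theta re,\qquad y=z+(1-\theta)re.$$
The chord of $\bar u(\cdot,t)$ over this segment has slope $\sigma:=(\bar u(y,t)-\bar u(x,t))/r$, and its height above $v(z,t)$ is
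$$G:=(1-\theta)\,\bar u(x,t)+\theta\,\bar u(y,t)-v(z,t).$$
We claim that
\begin{equation}\label{eq-claim}
G\le\Psi(r,\theta,w):=\big(1+\theta(1-\theta)\big)\big(\eps r+2ML\,r^{1+\al}w^{-\al}\big)\qquad\mbox{in }\mathcal P.
\end{equation}
At the point $(0,4s,\frac12,0)$ we have $w=1$ and $G=s\,\Theta(s,0)$. So \eqref{eq-claim} gives the proposition for $s\le1/4$. For larger $s$ the bound $\Theta\le2$ suffices.

\smallskip
{\it Step 1: chords for which the claim fails.} If $f$ is convex and $f(0)\le0$, then $f(\tau s)\le\tau f(s)$ for $\tau\in[0,1]$, and therefore
\begin{equation}\label{eq-f}
(1-\theta)f(-\theta r)+\theta f((1-\theta)r)\le\theta(1-\theta)\big(f(-r)+f(r)\big).
\end{equation}
Taking $f(s)=u(se,t)$ and using \eqref{eq-dil}, we find
\begin{equation}\label{eq-G}
G\le\theta(1-\theta)\,r\,\Theta(r,t)\le r/2.
\end{equation}

Consider a point where $G>\Psi$. Then $0<\theta<1$. Moreover $t>-T$, by \eqref{eq-hyp}, \eqref{eq-G} and $w\le M$. From $\Psi<r/2$ we get $(r/w)^\al<1/(4M)$, hence $r<w/(4M)$. Finally, \eqref{eq-dil} at $y$ and at $x$ reads
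$$G+(1-\theta)r\sigma\le(1-\theta)r,\qquad G-\theta r\sigma\le\theta r.$$
Altogether,
\begin{equation}\label{eq-bad}
\Psi<\frac r2,\qquad r<\frac14\min\{1,w\},\qquad|\sigma|<1.
\end{equation}

Let $G^*,\Psi^*$ be the values of $G,\Psi$ at $(z,2r,\frac12,t)\in\mathcal P$. Inequality \eqref{eq-f} for $f(s)=\bar u(z+se,t)-v(z,t)$ says that $G\le2\theta(1-\theta)G^*$. Also $\Psi^*\le\frac54\,2^{1+\al}\Psi\le5\Psi$. Thus
\begin{equation}\label{eq-sym}
G^*-\Psi^*\ge5(G-\Psi)\qquad\mbox{if }\ \theta(1-\theta)\le\tfrac1{10}.
\end{equation}

\smallskip
{\it Step 2: choice of the extremal chord.} Suppose that \eqref{eq-claim} is false. By continuity it fails at some $t<0$. For small $\eta>0$ the function
$$Z:=G-\Psi+\eta/t$$
then has a supremum $Z_0\in(0,\frac12]$ over $\mathcal P\cap\{t<0\}$. On the set $\{Z\ge Z_0/2\}$ the conclusions of Step 1 hold, and
\begin{equation}\label{eq-theta}
\theta(1-\theta)>\tfrac1{10},
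\end{equation}
since otherwise \eqref{eq-sym} would produce a value of $Z$ of at least $5Z_0/2$. By \eqref{eq-G} and \eqref{eq-bad} we also have $r\ge Z_0$, $w\ge4Z_0$ and $t\le-2\eta$ there. As $w\le0$ on $\partial\om$, the set $\mathcal O:=\{Z>Z_0/2\}$ has compact closure in the interior of $\mathcal P$, and $Z=Z_0/2$ on $\partial\mathcal O$.

Keep $\mathcal O$ fixed, and replace $\bar u,v$ by $\bar u^\delta,v_\delta$ in $w,\sigma,G,\Psi$ and $Z$. We drop $\delta$ from the notation. For small $\delta$ the strict inequalities \eqref{eq-bad} still hold on $\overline{\mathcal O}$, and still $\max_{\overline{\mathcal O}}Z>\max_{\partial\mathcal O}Z$.

The new $Z$ is locally semiconvex. Indeed, it is a smooth function of $(r,\theta,t)$ and of the three locally semiconvex functions $\bar u(x,t)$, $\bar u(y,t)$, $-v(z,t)$, and it is increasing in the last three because $\Psi_w\le0$. By Alexandrov's theorem and Fubini's theorem, for almost every point of $\mathcal O$ the function $\bar u$ is twice differentiable at $(x,t)$ and $(y,t)$, and $v$ is twice differentiable at $(z,t)$. By Jensen's lemma we can choose such a point at which the Hessian of $Z$ in $(z,r,\theta,t)$ is nonpositive and the gradient of $Z$ is as small as we wish.

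\smallskip
{\it Step 3: four variations.} At this point put
$$A=D^2\bar u(x,t),\quad B=D^2\bar u(y,t),\quad H=D^2v(z,t),\quad\mu=1-\Psi_w.$$
We have $A,B\ge0$ by \eqref{eq-reg}. The formula for $\Psi$ gives
$$r^2\Psi_{rr}=w^2\Psi_{ww}\le2\al\Psi,\qquad w|\Psi_{\theta w}|\le-w\Psi_w\le\al\Psi,\qquad\Psi_{\theta\theta}\le-\tfrac85\Psi.$$
In particular $1\le\mu\le2$, by \eqref{eq-bad}.

\smallskip
i) {\it Stretch the chord.} The inequality $Z_{rr}\le0$ is
$$\theta(1-\theta)\big(\theta A[e]+(1-\theta)B[e]\big)\le\Psi_{rr}.$$
With \eqref{eq-theta} this gives
\begin{equation}\label{eq-ends}
A[e],\ B[e]\le200\,\al\,\Psi/r^2.
\end{equation}

ii) {\it Slide $z$ along the chord.} On the line $s\mapsto(z+se,r,\theta+s/r,t)$ the ends $x,y$ do not move. The first derivative of $Z$ along it is $\sigma-\mu v_e-\Psi_\theta/r$, and we may assume that this is at most $1/2$ in absolute value. Since $|\Psi_\theta|\le\Psi$, \eqref{eq-bad} gives $|v_e|\le2$, hence $r|v_e|\le w$. The second derivative is nonpositive, that is,
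$$\mu H[e]\ge-\frac{\Psi_{\theta\theta}}{r^2}+\frac{2\Psi_{\theta w}v_e}{r}-\Psi_{ww}v_e^2\ge\Big(\frac85-4\al\Big)\frac{\Psi}{r^2}\ge\frac{\Psi}{r^2}.$$
Together with \eqref{eq-ends} we obtain
\begin{equation}\label{eq-along}
A[e],\ B[e]\le400\,\al\,H[e].
\end{equation}

iii) {\it Translate the chord, keeping $r/w$ fixed to first order.} For $\xi\in\R^n$ let $k=-\nabla v\cdot\xi/w$, and consider the line $s\mapsto(z+s\xi,(1+sk)r,\theta,t)$. Along it
$$w(s)=(1+sk)\,w-\tfrac12s^2H[\xi]+o(s^2).$$
Since $\Psi$ is homogeneous of degree one in $(r,w)$,
$$\Psi(s)=(1+sk)\,\Psi-\tfrac12s^2\,\Psi_wH[\xi]+o(s^2).$$
So the cutoff contributes no term quadratic in $\nabla v$, and the second order condition is
\begin{equation}\label{eq-across}
(1-\theta)\,A[\xi-\theta rke]+\theta\,B[\xi+(1-\theta)rke]\le\mu H[\xi].
\end{equation}
In particular $H\ge0$.

For a matrix $Q\ge0$, let $Q'$ be the quadratic form $Q'[\xi]=\min_sQ[\xi+se]$ on $e^\perp$. Completing the square shows that $\det Q=Q[e]\det Q'$. By \eqref{eq-across} and \eqref{eq-theta} we have $A',B'\le20H'$. In view of \eqref{eq-along},
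\begin{equation}\label{eq-det}
\det A,\ \det B\le20^{n+1}\al\,\det H.
\end{equation}

iv) {\it Vary the time.} We may assume that $|Z_t|<\eta/T^2\le\eta/t^2$, so that
$$\mu\,v_t(z,t)<(1-\theta)\,\bar u_t(x,t)+\theta\,\bar u_t(y,t).$$
Now \eqref{eq-reg} and \eqref{eq-det} give
$$\la(\det H)^p<2^{1+np}\La\,(20^{n+1}\al)^p(\det H)^p\le2\La\,(40^{n+1}\al)^p(\det H)^p.$$
This is impossible for $\al\le\al_0$, and \eqref{eq-claim} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
If $u(0,-T)<-1$, we start instead from a time at which $u(0,t)=-1$. At that time $\Theta\le4s$ by \eqref{eq-moved}. So, after replacing $L$ by $4L$, we may assume $u(0,-T)\ge-1$.

For $x\in\om$, the concave function $1-u(\cdot,t)$ is nonnegative at $-x/R$ and at most $2$ at the origin. Hence it is at most $2(R+1)\le4R$ at $x$. We apply Proposition \ref{prop-key} with $v=u$ and $M=4R$.
\end{proof}

\section{$C^{1,\al}$ regularity - I}

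We begin with the pointwise result \cite[Theorem 7.1]{DS}, in which a compact section is assumed only at the final time. In the version below the exponent does not depend on the shape of that section.

\begin{thm}\label{thm-point}
Let $u$ be a solution in $\om\times[-T,0]$, and suppose that $0\in\{u_0<l\}\subset\subset\om$ for some affine function $l$.

a) If $u(\cdot,-T)$ is $C^{1,\beta}$ at $0$ along a subspace $V$, then $u_0$ is $C^{1,\al}$ at $0$ along $V$, with $\al=\min\{\al_0,\beta\}$.

b) If $u(0,-T)<u(0,0)$, then $u_0$ is $C^{1,\al_0}$ at $0$.
\end{thm}

\begin{proof}
Lower $l$ by a small constant. By continuity there is an integer $k$ such that $u\ge l$ on $\partial\om\times[-T/k,0]$. After subtracting an affine function and using \eqref{eq-scale}, we may assume that $u$ is $R$-normalized on $[-\tau,0]$ for some $R$, and that $T=k\tau$.

In case b) put $V=\R^n$ and $\al=\al_0$. In both cases there is $L\ge1$ such that $\Theta(s,-T)\le Ls^\al$ for all $e\in V$ and $0<s\le1$. In case a) this follows from the hypothesis, $u(0,-T)\le0$ and $\Theta\le2$. In case b) it follows from \eqref{eq-moved}.

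For $j=k-1,\dots,0$ we apply Proposition \ref{prop-key} on $[-\tau,0]$, with $v=u$, with $M=1-\min u$, and with the subsolution $u(x,t-j\tau)\le v(x,t)$. Each application carries the bound from time $-(j+1)\tau$ to time $-j\tau$. Hence $\Theta(s,0)\le(40M)^kLs^\al$, and Lemma \ref{lem-convex} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
We may assume $t_0>0$. If $u(x_0,t_0)<c<1$, then $x_0\in\{u(\cdot,t_0)<c\}\subset\subset\om$. So Theorem \ref{thm-point} a) applies with $\beta=1$, and with $V=\R^n$ or $V=\{x_n=0\}$.
\end{proof}

\section{$C^{1,\al}$ regularity - II}

We come to the main estimates, which are Theorems 8.1--8.4 of \cite{DS}. In this section $u$ is a solution in $\om\times[-T,0]$, and
$$\om\subset B_1(y_0)\ \mbox{ for some }y_0,\qquad u\ge1\ \mbox{ on }\partial\om\times[-T,0],\qquad u_0(0)=0.$$
For a compact set $K\subset\{u_0<1\}$ we write
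$$d:=\operatorname{dist}(K,\partial\{u_0<1\}),\qquad M:=1+\max_K|u_0|.$$
The first two theorems make no assumption on the initial data. The role of $M$ in them is discussed in Remark \ref{rem-M}.

\begin{thm}\label{thm-sub}
If $(n-2)p<1$, then with $\al=\min\{\al_0,\beta_p\}$,
$$\|u_0\|_{C^{1,\al}(K)}\le C(d)\big(M+M^{\beta_p}\,T^{-\frac1{2p}}\big).$$
\end{thm}

\begin{thm}\label{thm-crit}
If $(n-2)p=1$, then $u_0$ is differentiable at the points of $K$, and for $x\ne y$ in $K$
$$|\nabla u_0(x)-\nabla u_0(y)|\le C(d)\big(M+T^{-\frac1{2p}}\big)\big(1+\big|\log|x-y|\big|\big)^{-1/2}.$$
\end{thm}

The other two hold for every $p>0$.

\begin{thm}\label{thm-dir}
Let $S=\{u(\cdot,-T)<1\}$, and suppose that $\partial_eu(\cdot,-T)\in C^\beta(\overline S)$ for some $e$ and some $\beta\in(0,1]$. Then, with $\al_1=\min\{\al_0,\beta\}$ and $\al=\al_1/(1+\al_1)$,
$$\|\partial_eu_0\|_{C^\al(K)}\le C(d)\,\|\partial_eu(\cdot,-T)\|_{C^\beta(\overline S)}.$$
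\end{thm}

\begin{thm}\label{thm-moved}
Suppose that $a:=u(0,0)-u(0,-T)>0$, and take $K=\{0\}$. Then for some $q\in\R^n$
$$|u_0(x)-q\cdot x|\le C(d)\Big(1+\frac1a\Big)|x|^{1+\al_0}\qquad\mbox{in }\{u_0<1\}.$$
\end{thm}

All four proofs use the same rescaling. Let $\rho=d/2\le1/2$. For $x_0\in K$ put $m=1-u_0(x_0)\in(0,M]$ and
$$\tilde u(x,t)=\frac1m\Big(u(x_0+\rho x,\ \rho^{2np}m^{1-np}t)-u_0(x_0)\Big).$$
This is a $4/d$-normalized solution on $[-\tilde T,0]$, where $\tilde T=\rho^{-2np}m^{np-1}T$. From now on $\Theta$ refers to $\tilde u$. We also note that, by convexity,
\begin{equation}\label{eq-lip}
|q|\le\frac{1-u_0(x)}{\rho}\quad\mbox{if $q$ is a subgradient of $u_0$ at $x$ and }\operatorname{dist}(x,K)\le\rho.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm-sub} and \ref{thm-crit}]
Proposition \ref{prop-sep} gives, for every $e$,
$$\Theta(s,-\tilde T)\le J\,\omega_p(s),\qquad J:=C(d)\big(1+\tilde T^{-\frac1{2p}}\big)\ge1.$$
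Let $\omega(s)=s^\al$ if $\beta_p>0$, and $\omega=\omega_p$ if $\beta_p=0$. We claim that
\begin{equation}\label{eq-final}
\Theta(s,0)\le C(d)\,J\,\omega(s),\qquad0<s\le1.
\end{equation}
If $\beta_p>0$, this is Theorem \ref{thm-key} with $\eps=0$ and $L=J$. If $\beta_p=0$, fix $s_0\in(0,1]$. Using the bound above for $s\le\sqrt{s_0}$ and $\Theta\le2$ for $s\ge\sqrt{s_0}$, we see that \eqref{eq-hyp} holds with exponent $\al_0$ and
$$\eps=J\,\omega_p(\sqrt{s_0}),\qquad L=2s_0^{-\al_0/2}.$$
Theorem \ref{thm-key} yields $\Theta(s_0,0)\le5J\omega_p(\sqrt{s_0})+C(d)s_0^{\al_0/2}$, which implies \eqref{eq-final}.

By Lemma \ref{lem-convex}, $u_0$ is differentiable at each $x_0\in K$, and
$$|\nabla u_0(x)-\nabla u_0(x_0)|\le C(d)\,mJ\,\omega(|x-x_0|)\qquad\mbox{for }x\in K,\ 0<|x-x_0|\le\rho/2.$$
Here $mJ\le C(d)(M+M^{\beta_p}T^{-\frac1{2p}})$, because $m\tilde T^{-\frac1{2p}}=\rho^nm^{\beta_p}T^{-\frac1{2p}}$. Finally, \eqref{eq-lip} gives $|\nabla u_0|\le M/\rho$ on $K$, which also takes care of the pairs with $|x-x_0|>\rho/2$.
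\end{proof}

\begin{rem}\label{rem-M}
In \cite{DS} these two bounds are written as $C(K)T^{-\gamma}$, for $T\le1$ and a universal $\gamma$. This form follows from ours for all $p$ when $u_0$ is normalized by its minimum, since then $M\le2$. It also follows when $0\in K$, since then $M\le1+2/d$ by convexity.

If $np>1$, which includes the critical power, it follows with no further condition. Indeed, for $C$ large the function
$$\vphi=1+C(t+T)^{-\frac1{np-1}}\big(|x-y_0|^2-2\big)$$
satisfies $\vphi_t<\la(\det D^2\vphi)^p$, is less than $1$, and tends to $-\infty$ as $t\to-T$. Hence $\vphi\le u$, and $M\le CT^{-\frac1{np-1}}$ for $T\le1$.

If $np\le1$, some control of $M$ has to be understood in $C(K)$. This is shown by the solutions $k(|x-y_0|^2-\frac14)+(2k)^{np}\,t$ in $B_1(y_0)\times[-\frac14,0]$, with $|y_0|=\frac12$, $K=\overline B_{1/4}(y_0)$ and $k\to\infty$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-dir}]
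Let $g=u(\cdot,-T)$ and $N=\|\partial_eg\|_{C^\beta(\overline S)}$. We have $g=1$ on $\partial S$, and each point of $S$ is within distance $1$ of $\partial S$ in one of the directions $\pm e$. Hence $1-u_0\le1-g\le N$ in $S$, and in particular $m\le N$. Since $g(x_0)\le u_0(x_0)$,
$$\Theta(s,-\tilde T)\le\frac{g(x_0+\rho se)+g(x_0-\rho se)-2g(x_0)}{ms}\le\frac Nm\,s^\beta.$$
We apply Theorem \ref{thm-key} with $\eps=0$ and $L=N/m$, and then Lemma \ref{lem-convex}. It follows that $\partial_eu_0(x_0)$ exists for each $x_0\in K$, and that
$$\Big|\partial_eu_0(x_0)-\frac{u_0(x_0+se)-u_0(x_0)}{s}\Big|\le C(d)Ns^{\al_1},\qquad0<s\le\rho.$$
By \eqref{eq-lip}, $u_0$ has Lipschitz constant at most $N/\rho$ on the closed $\rho$-neighborhood of $K$. Thus $|\partial_eu_0|\le N/\rho$ on $K$, and for $x\ne y$ in $K$
$$|\partial_eu_0(x)-\partial_eu_0(y)|\le C(d)N\Big(s^{\al_1}+\frac{|x-y|}{s}\Big).$$
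It remains to choose $s=\rho\,(|x-y|/2)^{1/(1+\al_1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moved}]
Here $x_0=0$ and $m=1$. By \eqref{eq-moved}, Theorem \ref{thm-key} applies in every direction with $\al=\al_0$, $\eps=0$ and $L=2(1+1/a)$. Lemma \ref{lem-convex} then gives the estimate for $|x|\le\rho$, with $q$ a subgradient of $u_0$ at $0$. In the rest of $\{u_0<1\}$ it holds because $0\le u_0(x)-q\cdot x\le1+2/\rho$, by \eqref{eq-lip}.
\end{proof}

\end{document}
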